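\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\dL}{\delta_{L^*}}
\newcommand{\hK}{\widehat K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The ball as a local pessimum without central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallus showed that the double-lattice packing density of the three-dimensional ball increases under
Minkowski perturbation in any fixed direction, and conjectured that the ball is a local minimum.
We prove that the ball is a local minimum, strict up to affine maps, in the $C^2$ topology and even
in the total variation topology on surface area measures. More generally, a nearly spherical body that
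is not an ellipsoid packs more densely than the ball if its surface area measure is nearly even,
or if its curvature satisfies either of two explicit pinching conditions. The gain is at least
linear in the distance from an ellipsoid. For the Hausdorff metric the conjecture remains open, but we
prove a lower bound that holds in a full Hausdorff neighborhood of the ball.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it body} we mean a compact convex set in $\mathbb{R}^3$ that has interior points.
Let $B$ be the unit ball, and call $K$ {\it $\eps$-round} if $(1-\eps)B\subseteq K\subseteq(1+\eps)B$.
As $\eps$ varies, the sets of $\eps$-round bodies form a neighborhood base at $B$ for the Hausdorff metric.

The packing density $\delta(K)$ is the largest fraction of space that nonoverlapping isometric copies of $K$
can cover. A {\it double lattice} \cite{KK} is a group that consists of the translations by a lattice together
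with their compositions with one point inversion $\mb y\mapsto 2\mb z-\mb y$. If only the orbits of $K$ under double
lattices are allowed as packings, we write $\dL(K)$ for the largest density. This number is affinely invariant
and at most $\delta(K)$. By the theorem of Hales \cite{Hales},
$$\delta(B)=\dL(B)=\delta_0:=\pi/\sqrt{18}.$$
Gardner \cite{Gardner} reports Ulam's suspicion that $\delta(K)\ge\delta_0$ for all $K$; see \cite{BK} for related
questions. Kallus \cite{Kpess} conjectured an affirmative answer to the following problem, which would give the
local form of Ulam's conjecture.

\begin{prb}\label{prb}Is there an $\eps>0$ such that $\dL(K)\ge\delta_0$ for all $\eps$-round bodies $K$?\end{prb}

More is known in the plane, where the disk is not the worst shape. Among centrally symmetric domains, Nazarov \cite{Nazarov}
showed that the smoothed octagon is locally worst, and a proof that it is globally worst has recently been
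announced \cite{Xue}. Among all convex domains, the regular heptagon locally minimizes $\dL$ \cite{Kpess}.

In space we know of two results toward Problem \ref{prb}, both due to Kallus. The first is that centrally symmetric bodies
near $B$ have lattice packings of density at least $\delta_0$ \cite{Kball}. The second is that if $L$
is in minimal-mean-width position and is not a ball, then there are $\lambda_0(L),\beta(L)>0$ with
\begin{equation}\label{kallus}
\dL\big((1-\lambda)B+\lambda L\big)>\delta_0+\beta(L)\lambda\qquad\text{for }0<\lambda<\lambda_0(L)
\end{equation}
\cite[Theorem 3]{Kpess}. Since $\lambda_0$ depends on $L$, this does not show that $B$ is a local minimum, even among
smooth perturbations.

In this paper we answer Problem \ref{prb} for every body whose surface area measure is close in total variation to that of its
reflection (Theorem \ref{tvthm}). This class contains the centrally symmetric bodies and a $C^2$ neighborhood of the ball, and the result
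gives \eqref{kallus} with a universal $\lambda_0$. We then treat two classes defined by explicit curvature bounds
(Theorem \ref{pinthm}), and give an estimate for all nearly spherical bodies (Theorem \ref{allthm}).
We do not settle Problem \ref{prb} itself.

The plan of deforming the hexagonal close packing and averaging over its orientations is that of \cite{Kpess}, from which we also take
a lemma on Legendre polynomials. The use of radial functions and $L^1$ estimates follows \cite{Kball}.
The new difficulty is that, without symmetry, the {\it average} orientation can lose density by an amount comparable to
the distance from $K$ to the ball. We overcome this loss either by showing that it is confined to a small set of orientations,
or by sampling the orientations according to a mixed area measure.

\section{Nearly symmetric bodies}

Let $\sigma$ be the uniform probability measure on $S^2$. For a function $g$ on $S^2$ we write $\bar g$ for its mean,
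$g_e$ and $g_o$ for its even and odd parts, and $g_-=\max(-g,0)$. Let $\Pi$ be the projection onto the spherical harmonics of degree
at most $2$. The total variation norm of a measure is denoted by $\|\cdot\|$.
The letters $C$ and $c$ stand for positive constants that do not depend on the body and may change from one occurrence to the next.

We normalize volume, mixed volumes, and mixed area measures so that $V(B)=1$, $S(B,B)=\sigma$, and
$V(X,Y,Z)=\int h_X\,dS(Y,Z)$, where $h_X$ is the support function. Both $V$ and $S$ extend multilinearly to differences of support functions.
The surface area measure of $K$ is $S_K=S(K,K)$. We use the monotonicity of $V$, the weak continuity of $S$, and Minkowski's inequalities
\begin{equation}\label{mink}
V(X,X,Y)^3\ge V(X)^2V(Y),\qquad V(X,X,Y)^2\ge V(X)V(X,Y,Y);
\end{equation}
see \cite{Schneider}. Let $\rho_K$ be the radial function of an $\eps$-round body. For almost every $\mb x\in S^2$, the point $\rho_K(\mb x)\mb x$ has a unique
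outer unit normal $\mb n_K(\mb x)$, and
\begin{equation}\label{push}
S_K=(\mb n_K)_*(J_K\sigma),\qquad J_K(\mb x)=\rho_K(\mb x)^2/\ip{\mb x}{\mb n_K(\mb x)}.
\end{equation}
Since $\ip{\mb x}{\mb n_K}=h_K(\mb n_K)/\rho_K(\mb x)\ge(1-\eps)/(1+\eps)$, for small $\eps$ we have $J_K=1+O(\eps)$, and $\rho_K$ is
$C\sqrt\eps$-Lipschitz.

Let $E_K$ be the ellipsoid that has the same volume and centroid as $K$ and a proportional covariance matrix. It depends continuously on $K$ and commutes
with affine maps. The affine invariant
$$\alpha(K)=V(K\triangle E_K)/V(K)$$
vanishes exactly when $K$ is an ellipsoid. The result of this section is the following.

\begin{thm}\label{tvthm}There are $\eps,c>0$ such that every $\eps$-round body $K$ with $\|S_K-S_{-K}\|\le\eps$ satisfies
$$\dL(K)\ge\delta_0+c\,\alpha(K).$$\end{thm}

\begin{cor}\label{loccor}There is an $\eps>0$ such that $\delta(K)\ge\dL(K)>\delta_0$ whenever $\|S_K-\sigma\|\le\eps$ and $K$ is not an ellipsoid.
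In particular, the ball is a local minimum of $\dL$ and of $\delta$ in the $C^2$ topology on support functions.\end{cor}

\begin{cor}\label{unicor}There are absolute constants $\lambda_0,c>0$ such that every body $L$ with $\Pi h_L=1$ satisfies
$$\dL\big((1-\lambda)B+\lambda L\big)\ge\delta_0+c\,\|h_L-1\|_1\,\lambda\qquad\text{for }0<\lambda\le\lambda_0.$$\end{cor}

The condition $\Pi h_L=1$ says that $L$ has mean width $2$, has its Steiner point at the origin, and is in minimal-mean-width position \cite{GM}.
So Corollary \ref{unicor} is a uniform version of \eqref{kallus}. The linear order cannot be improved, there or in Theorem \ref{tvthm}: the body in the corollary
contains $(1-\lambda)B$, so by \cite{Hales} its packing density is at most $\delta_0+C\lambda$.

For a body $K$ near $B$ we put $\hK=\frac12(K+(-K))$ and
$$r=\rho_K-1,\qquad s=\rho_{\hK}-1,\qquad f=h_K-1,\qquad N=\|r\|_1.$$

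\begin{lem}\label{cmplem}Let $K$ be $\eps$-round, with $\eps$ small and $E_K=B$. Then $r_e\le s\le f_e$ and
$$cN\le\alpha(K)\le CN,\qquad\|\Pi r\|_1\le C\eps N,\qquad\|f\|_1+\|s\|_1\le CN.$$\end{lem}

\begin{proof}The point $(1+r_e(\mb x))\mb x$ lies in $\hK$, and $\rho_{\hK}\le h_{\hK}=1+f_e$. Hence $r_e\le s\le f_e$.
The bounds on $\alpha$ follow from $\alpha(K)=\|\rho_K^3-1\|_1$. The condition $E_K=B$ says that $\rho_K^{3+l}-1$ is orthogonal to the harmonics of degree $l$
for $l=0,1,2$. As $\rho_K^{3+l}-1=(3+l)r+O(\eps|r|)$, the bound on $\Pi r$ follows.

Let $X=K\cap B$ and $Z=\frac12(K+B)$. Then $V(X)\ge1-3N$, and by monotonicity
$V(X,X,Z)=\frac12V(X,X,K)+\frac12V(X,X,B)\le1$.
By \eqref{mink}, $V(Z)\le V(X)^{-2}\le1+CN$. On the other hand, $V(K,K,B)\ge1$, so
$$8V(Z)=2+3V(K,K,B)+3V(K,B,B)\ge8+3\bar f.$$
Thus $\bar f\le CN$. Since $f\ge r$, we get $\|f\|_1\le\bar f-\bar r+N\le CN$. The bound on $s$ now follows from $r_e\le s\le f_e$.
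\end{proof}

Choose unit vectors $\mb x_4,\mb x_5,\mb x_6$ with pairwise inner products $\frac12$ and third coordinates $\sqrt{2/3}$.
Let $\mb x_7,\mb x_8,\mb x_9$ be their mirror images in the horizontal plane, and let
$\mb x_1=\mb x_5-\mb x_6$, $\mb x_2=\mb x_6-\mb x_4$, $\mb x_3=\mb x_4-\mb x_5$.
In the hexagonal close packing (h.c.p.), $B$ touches its neighbors at the twelve points $\pm\mb x_1,\pm\mb x_2,\pm\mb x_3,\mb x_4,\dots,\mb x_9$.
No two of $\mb x_1,\dots,\mb x_9$ are parallel. For functions $u,v$ on $S^2$ and $R\in SO(3)$, define
$$F[u,v](R)=2\sum_{i=1}^3v(R\mb x_i)+\sum_{i=4}^9u(R\mb x_i).$$

\begin{lem}\label{packlem}Let $K$ be $\eps$-round, with $\eps$ small and $V(K)=1$. Then for every $R\in SO(3)$,
$$\frac{\delta_0}{\dL(K)}\le1+\frac14F[r,s](R)+C\sqrt\eps\,F[|r|,|s|](R).$$\end{lem}

\begin{proof}After rotating $K$ we may take $R$ to be the identity. Put $G=F[|r|,|s|](R)\le12\eps$.

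Given lengths $\ell_1,\dots,\ell_9$ near $1$, form a horizontal triangle with side vectors $\mb z_1,\mb z_2,\mb z_3$ of lengths $\ell_1,\ell_2,\ell_3$, with
$\mb z_1$ parallel to $\mb x_1$ and each $\mb z_i$ near $\mb x_i$. Place one translate $\mb z_4\mb z_5\mb z_6$ of it above the origin and another translate $\mb z_7\mb z_8\mb z_9$ below,
so that $|\mb z_i|=\ell_i$ for all $i$. The $\mb z_i$ are smooth functions of the lengths, and $\mb z_i=\mb x_i$ when all the lengths are $1$.

The inversions about $\mb z_4,\dots,\mb z_9$ generate a double lattice, whose translations are generated by $2\mb z_1$, $2\mb z_2$, and $2(\mb z_4-\mb z_7)$.
Its volume per body is half the determinant of these vectors. This is $24$ times the sum of the Euclidean volumes of the tetrahedra $0\mb z_4\mb z_5\mb z_6$ and $0\mb z_7\mb z_8\mb z_9$.
By symmetry and homogeneity, a tetrahedron with edges $1+t_1,\dots,1+t_6$ has volume $\frac{\sqrt2}{12}\big(1+\frac12\sum t_j+O(\max t_j^2)\big)$.
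The volume per body is therefore
\begin{equation}\label{cell}
4\sqrt2\Big(1+\frac12\sum_{i=1}^3(\ell_i-1)+\frac14\sum_{i=4}^9(\ell_i-1)+O\big(\max(\ell_i-1)^2\big)\Big).
\end{equation}

In the h.c.p., second neighbors are at distance $2\sqrt2$. So for small $\eps$, the only images of $K$ that can meet $K$ are $K\pm2\mb z_i$ for $i\le3$ and
$2\mb z_i-K$ for $i\ge4$. The former do not overlap $K$ if $\mb z_i\notin\operatorname{int}\hK$, and the latter do not if $\mb z_i\notin\operatorname{int}K$. Take
$$\ell_i=1+s(\mb x_i)+A\sqrt\eps\,G\quad(i\le3),\qquad \ell_i=1+r(\mb x_i)+A\sqrt\eps\,G\quad(i\ge4).$$
If $A\sqrt\eps\le1$, then $|\ell_i-1|\le2G$, so $|\mb z_i/\ell_i-\mb x_i|\le CG$ with $C$ independent of $A$.
Both radial functions are $C\sqrt\eps$-Lipschitz. Hence a large enough absolute constant $A$ makes all nine conditions hold, and the orbit of $K$ is a packing.
Substitution in \eqref{cell} gives the claim.
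\end{proof}

For $|t|<1$, let $T_tg(\mb p)$ be the mean of $g$ on the circle $\{\mb x\in S^2:\ip{\mb x}{\mb p}=t\}$.
Let $dR$ be the Haar probability measure on $SO(3)$, and put $T_{ij}=T_{\ip{\mb x_i}{\mb x_j}}$ for $i\ne j$.
Then $T_{ij}g(\mb p)$ is the mean of $g(R\mb x_j)$ over the rotations with $R\mb x_i=\mb p$.
The operator $T_t$ is a contraction on every $L^p$, and it multiplies harmonics of degree $l$ by the Legendre value $P_l(t)$.
For fixed $t$ this is $O(l^{-1/2})$ \cite[Theorem 7.3.3]{Szego}. So $T_t$ is compact on $L^2$, and it maps $L^2$ boundedly into the Sobolev space
$H^{1/2}(S^2)$, which embeds in $L^4$.

Let $\Phi[u]=F[u,u_e]$ be the sum of $u$ over the twelve rotated contact points.

\begin{lem}\label{invlem}For every $u\in L^1(S^2)$ we have $\|u\|_1\le C\big(\|\Phi[u]\|_1+\|\Pi u\|_1\big)$.\end{lem}

\begin{proof}The mean of $\Phi[u]$ over the rotations with $R\mb x_4=\mb p$ is $(I+T)u(\mb p)$, where
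$$T=4T_{1/2}+2T_0+T_{-1/3}+2T_{-1/2}+2T_{-5/6}.$$
Hence $\|(I+T)u\|_1\le\|\Phi[u]\|_1$. On harmonics of degree $l$, the operator $I+T$ is multiplication by
$$c_l=1+4P_l(\tfrac12)+2P_l(0)+P_l(-\tfrac13)+2P_l(-\tfrac12)+2P_l(-\tfrac56),$$
and Kallus \cite[Lemma 2]{Kpess} proved that $c_l=0$ only for $l=1,2$. The multipliers of $T^6$ are $O(l^{-3})$, so $T^6$ has a continuous kernel and is compact on $L^1$.

If the lemma fails, there are $u_k$ with $\|u_k\|_1=1$ such that $(I+T)u_k$ and $\Pi u_k$ tend to $0$ in $L^1$. Since $I+T$ is a factor of $I-T^6$, also $u_k-T^6u_k\to0$.
So a subsequence of $u_k$ converges in $L^1$. Its limit $u$ has norm $1$ and satisfies $(I+T)u=0$ and $\Pi u=0$.
Then all harmonic components of $u$ vanish, a contradiction.
\end{proof}

All three theorems will be proved by contradiction. For $\gamma\ge0$, call a sequence of bodies $K_k\to B$ {\it $\gamma$-deficient} if $E_{K_k}=B$, $N_k>0$, and
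$$\dL(K_k)\le\delta_0V(\hK_k)^{-\gamma}+o(N_k).$$
Only $\gamma=0$ is needed in this section. Fix such a sequence and drop the index $k$. Put
$$u=r/N,\qquad v=s/N,\qquad q=v-u_e,\qquad D=\bar q.$$
By Lemma \ref{cmplem}, $q\ge0$, $\|u\|_1=1$, $\|v\|_1\le C$, and $\Pi u\to0$. In particular,
\begin{equation}\label{means}
\bar u=o(1),\qquad\bar v=D+o(1),\qquad V(\hK)=1+3ND+o(N).
\end{equation}
By Lemma \ref{packlem} there are positive numbers $\eta=\eta_k\to0$ such that the functions $\tilde u=u+\eta(1+|u|)$ and $\tilde v=v+\eta(1+|v|)$ satisfy
\begin{equation}\label{pos}
F[\tilde u,\tilde v](R)\ge12\gamma D\ge0\qquad\text{for all }R\in SO(3).
\end{equation}
Note that $\tilde u-u$ and $\tilde v-v$ tend to $0$ in $L^1$.

\begin{lem}\label{taillem}Along a $\gamma$-deficient sequence, $\sigma\{\min(\tilde u,\tilde v)<-t\}\le Ct^{-2}$ for all $t>0$.\end{lem}

\begin{proof}The set $U=\{\max(\tilde u,\tilde v)>t\}$ has measure at most $C/t$. Suppose that $\tilde u(\mb p)<-11t$. By \eqref{pos}, whenever $R\mb x_4=\mb p$, one of the other eight
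points $R\mb x_j$ lies in $U$. Averaging gives $\sum_{j\ne4}T_{4j}1_U(\mb p)\ge1$. Therefore
$$\sigma\{\tilde u<-11t\}\le\Big\|\sum_{j\ne4}T_{4j}1_U\Big\|_4^4\le C\|1_U\|_2^4\le Ct^{-2}.$$
The same argument with $\mb x_1$ in place of $\mb x_4$ applies to $\tilde v$.
\end{proof}

Each map $R\mapsto\pm R\mb x_i$ carries $dR$ to $\sigma$. So Lemma \ref{taillem} implies that, for every $\Omega\subseteq SO(3)$ of measure $|\Omega|$,
\begin{equation}\label{ui}
\int_\Omega\big(\tilde u_-(\pm R\mb x_i)+\tilde v_-(\pm R\mb x_i)\big)\,dR\le C|\Omega|^{1/2}.
\end{equation}

\begin{lem}\label{gaplem}Along a $\gamma$-deficient sequence, $q$ does not tend to $0$ in measure.\end{lem}

\begin{proof}Suppose that it does. We have $\Phi[u]=F[u,v]-2\sum_{i\le3}q(R\mb x_i)$, so \eqref{pos} shows that $\Phi[u]_-\to0$ in measure.
Also $\Phi[u]_-\le\Phi[\tilde u_-]+\Phi[\tilde u-u]$. The first term is uniformly integrable by \eqref{ui}, and the second tends to $0$ in $L^1$.
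Hence $\|\Phi[u]_-\|_1\to0$. The mean of $\Phi[u]$ is $12\bar u=o(1)$, so $\|\Phi[u]\|_1\to0$. This contradicts Lemma \ref{invlem}, because $\|u\|_1=1$ and $\Pi u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tvthm}]
If the theorem is false, there are bodies $K_k\to B$ with $\|S_{K_k}-S_{-K_k}\|\to0$ and $\dL(K_k)<\delta_0+\alpha(K_k)/k$. None is an ellipsoid.
Apply affine maps, tending to the identity, that take $E_{K_k}$ to $B$. For a linear map $M$, the measure $S_{MK}$ is the image of
$|\det M|\,|M^{-\top}\mb y|\,dS_K(\mb y)$ under $\mb y\mapsto M^{-\top}\mb y/|M^{-\top}\mb y|$. So $\|S_K-S_{-K}\|$ changes by a bounded factor and still tends to $0$.
By Lemma \ref{cmplem} the new sequence is $0$-deficient.

Write $\mb n^\pm=\mb n_{\pm K}(\mb x)$. We have $h_{\hK}=h_K-f_o=h_{-K}+f_o$, so
$$\rho_{\hK}(\mb x)\ip{\mb x}{\mb n^\pm}\le h_{\hK}(\mb n^\pm)=\rho_K(\pm\mb x)\ip{\mb x}{\mb n^\pm}\mp f_o(\mb n^\pm).$$
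After division by $N$, these two inequalities read
$$f_o(\mb n^+)/N\le(u_o-q)(\mb x)\,\ip{\mb x}{\mb n^+},\qquad f_o(\mb n^-)/N\ge(u_o+q)(\mb x)\,\ip{\mb x}{\mb n^-}.$$
Apply $\arctan$ to both and integrate. The factors $\ip{\mb x}{\mb n^\pm}$ and $J_{\pm K}$ tend to $1$ uniformly, so \eqref{push} gives
\begin{multline*}
\int\big(\arctan(u_o+q)-\arctan(u_o-q)\big)\,d\sigma\\
\le\int\arctan(f_o/N)\,d(S_{-K}-S_K)+o(1)=o(1).
\end{multline*}
The integrand on the left is nonnegative. For fixed $H,t>0$, it is bounded below by a positive constant on the set where $|u_o|\le H$ and $q\ge t$.
Since $\sigma\{|u_o|>H\}\le1/H$, it follows that $q\to0$ in measure. This contradicts Lemma \ref{gaplem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loccor}]
If $S_{K_k}\to\sigma$, then suitable translates of $K_k$ tend to $B$, by the continuity of the solution of Minkowski's problem \cite[Chapter 8]{Schneider}.
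Also $\|S_K-S_{-K}\|\le2\|S_K-\sigma\|$, so Theorem \ref{tvthm} applies. If $h_K$ is $C^2$, then $S_K$ has density $\det(\nabla^2h_K+h_KI)$, which is uniformly
close to $1$ when $h_K$ is $C^2$-close to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unicor}]
The body $L$ contains its Steiner point $0$, and a segment of length $\ell$ has mean width $\ell/2$. Hence $0\le h_L\le4$, and $K=(1-\lambda)B+\lambda L$ is $3\lambda$-round.
The measures $S_{\pm K}$ are at least $(1-\lambda)^2\sigma$, and their mass is $V(K,K,B)\le V(K,B,B)^2=1$. So $\|S_K-S_{-K}\|\le4\lambda$, and Theorem \ref{tvthm} applies when $\lambda$ is
below an absolute constant. It remains to show that $\|h_K-1\|_1\le C\alpha(K)$.

Write $E_K=MB+\mb b$ with $M$ positive definite. The number $\tau=|M-I|+|\mb b|$ tends to $0$ with $\lambda$, uniformly in $L$.
Lemma \ref{cmplem}, applied to $M^{-1}(K-\mb b)$, gives $\|h_K-h_{E_K}\|_1\le C\alpha(K)$. We have
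$$h_{E_K}(\mb y)-1=\ip{\mb b}{\mb y}+\ip{(M-I)\mb y}{\mb y}+O(\tau^2)$$
and $\Pi h_K=1$. Thus $c\tau\le\|\Pi(h_{E_K}-h_K)\|_1\le C\alpha(K)$, and
$\|h_K-1\|_1\le\|h_K-h_{E_K}\|_1+C\tau\le C\alpha(K)$.
\end{proof}

\section{Bodies with pinched curvature}

We say that $X$ is a {\it summand} of $Y$ if $Y=X+Z$ for some compact convex set $Z$. The asymmetry allowed by Theorem \ref{tvthm} is bounded by
an unspecified constant. In this section we allow an explicit amount of asymmetry, and then an arbitrary amount at the price of a weaker conclusion.

\begin{thm}\label{pinthm}Let $1<\kappa<3/2$ and $6/7<\varrho<1$. There are $\eps,c>0$, depending on $\kappa$ and $\varrho$, such that
$\dL(K)\ge\delta_0+c\,\alpha(K)$ for every $\eps$-round body $K$ that satisfies one of the following:
\begin{enumerate}
\item[(a)] $K$ is a summand of $-\kappa K$;
\item[(b)] $\varrho B$ is a summand of $K$.
\end{enumerate}\end{thm}

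A smooth body satisfies (a) if the ratio of its largest to its smallest radius of curvature is at most $\kappa$. It satisfies (b) if all its radii of
curvature are at least $\varrho$. The bodies $(1-\lambda)B+\lambda L$ with $\lambda\le1-\varrho$ satisfy (b) for every $L$, including polytopes.

\begin{thm}\label{allthm}For every $\gamma>4/9$ there are $\eps,c>0$ such that every $\eps$-round body $K$ satisfies
$$\dL(K)\ge\delta_0\big(V(K)/V(\hK)\big)^\gamma+c\,\alpha(K).$$\end{thm}

For comparison, $K$ and $\hK$ have the same packing lattices, so \cite{Kball} gives a packing of $K$ with density at least $\delta_0V(K)/V(\hK)$.
This corresponds to $\gamma=1$, while Problem \ref{prb} corresponds to $\gamma=0$.

The idea is to steer one contact point toward the places where $K$ is low. The other contact points then remain equidistributed, because the operators $T_{ij}$ are compact.

\begin{lem}\label{wlem}Along a $\gamma$-deficient sequence, let $w=w_k\ge0$ be uniformly bounded functions with $w\sigma\to\sigma$ weakly. Then
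$$\int wu\,d\sigma+(6-12\gamma)D\ge-o(1),\qquad\int wv\,d\sigma+(2-6\gamma)D\ge-o(1).$$\end{lem}

\begin{proof}Fix $H\ge1$, and put $u'=\min(\tilde u,H)$ and $v'=\min(\tilde v,H)$. The functions $F[u',v']$ and $F[\tilde u,\tilde v]$ agree outside a set of rotations of measure at most $C/H$.
On that set $F[u',v']\ge-F[\tilde u_-,\tilde v_-]$. So by \eqref{pos} and \eqref{ui}, for each $i$,
\begin{equation}\label{weighted}
\int F[u',v'](R)\,w(R\mb x_i)\,dR\ge12\gamma D-CH^{-1/2}-o(1),
\end{equation}
with $C$ independent of $H$.

For $j\ne i$, compactness gives $T_{ji}w\to1$ in $L^2$. These functions are uniformly bounded, so they also converge in $L^3$.
By Lemma \ref{taillem}, $u'$ and $v'$ are bounded in $L^{3/2}$ for fixed $H$. Hence, by \eqref{means},
$$\int v'(R\mb x_j)\,w(R\mb x_i)\,dR=\int v'\,T_{ji}w\,d\sigma=\int v'\,d\sigma+o(1)\le D+o(1).$$
In the same way, the corresponding integral of $u'$ is at most $o(1)$. The left side of \eqref{weighted} is therefore at most
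$\int wu\,d\sigma+6D+o(1)$ when $i=4$, and at most $2\int wv\,d\sigma+4D+o(1)$ when $i=1$. Let $k\to\infty$ and then $H\to\infty$.
\end{proof}

The weights we want are mixed area measures, which may be singular. We spread them out by a device similar to McCann's displacement interpolation \cite{McCann}.

\begin{lem}\label{mulem}Along a $\gamma$-deficient sequence, let $\mu=\mu_k$ be measures with $0\le\mu\le CS_{\hK}$ and $\mu\to\sigma$ weakly. Then
\begin{align}
\frac1N\int f\,d\mu+(6-12\gamma)D&\ge-o(1),\label{out}\\
\frac1N\int f_e\,d\mu+(2-6\gamma)D&\ge-o(1).\label{in}
\end{align}\end{lem}

\begin{proof}Write $\rho=\rho_{\hK}$ and $\mb n=\mb n_{\hK}$. By \eqref{push}, \eqref{mink}, and Lemma \ref{cmplem},
\begin{equation}\label{area}
\int\frac{\rho^2}{\ip{\mb x}{\mb n}}\,d\sigma=V(\hK,\hK,B)\le(1+\bar f)^2\le1+CN.
\end{equation}
Since $1/\ip{\mb x}{\mb n}\ge1+\frac12|\mb x-\mb n|^2$ and $\int\rho^2\,d\sigma\ge1-CN$, it follows that
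\begin{equation}\label{energy}\int|\mb x-\mb n|^2\,d\sigma\le CN.\end{equation}
By \eqref{push} and the hypothesis, $\mu=\mb n_*(m\sigma)$ for a function $m$ with $0\le m\le C$.

Fix $0<\theta<1$. The point $\theta\rho(\mb x)\mb x+(1-\theta)\mb n(\mb x)$ lies on the boundary of the nearly spherical body $\theta\hK+(1-\theta)B$. Let $\psi(\mb x)\in S^2$ be its direction.
The nearest point to it in $\theta\hK$ is $\theta\rho(\mb x)\mb x$. As nearest-point projection is $1$-Lipschitz, $\mb x$ is a $C/\theta$-Lipschitz function of $\psi(\mb x)$.
Hence $\psi_*(m\sigma)=w\sigma$ with $0\le w\le C\theta^{-2}$. Moreover,
$$|\psi(\mb x)-\mb n(\mb x)|\le C\theta|\mb x-\mb n(\mb x)|.$$
The right side tends to $0$ uniformly, so $w\sigma\to\sigma$ weakly.

The inequality $\rho_K(\psi)\le h_K(\mb n)/\ip{\psi}{\mb n}$ and its counterpart for $\hK$ give
$$r(\psi)\le f(\mb n)+C\theta^2|\mb x-\mb n|^2,\qquad s(\psi)\le f_e(\mb n)+C\theta^2|\mb x-\mb n|^2.$$
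Integrating against $m\sigma$ and using \eqref{energy}, we get
$$\int wu\,d\sigma\le\frac1N\int f\,d\mu+C\theta^2,\qquad\int wv\,d\sigma\le\frac1N\int f_e\,d\mu+C\theta^2,$$
with $C$ independent of $\theta$. Apply Lemma \ref{wlem}, and then let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{pinthm} and \ref{allthm}]
Suppose that one of the statements fails. Normalize a sequence of counterexamples by affine maps tending to the identity, as in the proof of Theorem \ref{tvthm}.
This gives a $\gamma$-deficient sequence, with $\gamma=0$ in the case of Theorem \ref{pinthm}. Condition (a) is affinely invariant. Condition (b) survives with a slightly smaller
$\varrho>6/7$, because an ellipsoid close to $\varrho B$ has a slightly smaller ball as a summand. We will show in each case that $D\to0$.
Since $D=\|q\|_1$, this contradicts Lemma \ref{gaplem}.

Let $h=h_{\hK}=1+f_e$. The measures $S(h,h)$, $S(h,f_e)$, and $S(f_o,f_o)$ are even, and $S(h,f_o)$ is odd.
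Expanding $h_K=h+f_o$ gives $1=V(K)=V(\hK)+3V(h,f_o,f_o)$. So by \eqref{means},
\begin{equation}\label{odd}V(h,f_o,f_o)=-ND+o(N).\end{equation}
Put $a=\int f_e\,dS_{\hK}=V(\hK)-V(\hK,\hK,B)$. By \eqref{area} and \eqref{mink},
\begin{equation}\label{even}-CN\le a\le V(\hK)-V(\hK)^{2/3}=ND+o(N).\end{equation}

We treat condition (a) and Theorem \ref{allthm} together. Under (a), let $\lambda=(\kappa-1)/(\kappa+1)<1/5$.
Then $\kappa h_{-K}-h_K=(\kappa-1)(h-f_o/\lambda)$ is a support function, and so is its reflection. For Theorem \ref{allthm}, let $\lambda=1$.
In both cases $h\pm f_o/\lambda$ are the support functions of bodies $\pm L$, and $L\to B$. Since $L+(-L)=2\hK$, the nonnegative measures
\begin{align*}
S(L,L)&=S(h,h)+2\lambda^{-1}S(h,f_o)+\lambda^{-2}S(f_o,f_o),\\
S(L,-L)&=S(h,h)-\lambda^{-2}S(f_o,f_o)
\end{align*}
are at most $4S_{\hK}$, and they tend weakly to $\sigma$. By parity, \eqref{odd}, and \eqref{even},
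\begin{align*}
\int f\,dS(L,L)+\int f_e\,dS(L,-L)&=2a+\frac2\lambda V(h,f_o,f_o)\\
&\le\Big(2-\frac2\lambda\Big)ND+o(N).
\end{align*}
Adding \eqref{out} for $S(L,L)$ to \eqref{in} for $S(L,-L)$, we obtain
$$\Big(10-\frac2\lambda-18\gamma\Big)D\ge-o(1).$$
The coefficient is negative when $\gamma=0$ and $\lambda<1/5$, and also when $\lambda=1$ and $\gamma>4/9$. So $D\to0$.

Under (b), let $\lambda=1-\varrho<1/7$ and write $K=(1-\lambda)B+\lambda L$. Then $L\to B$ and
$$h_L=h+(\lambda^{-1}-1)f_e+\lambda^{-1}f_o.$$
Since $\lambda L$ is a summand of $2\hK$, the measure $\mu=S(\hK,L)$ is at most $2\lambda^{-1}S_{\hK}$, and it tends weakly to $\sigma$. By parity,
$$\int f\,d\mu=a+(\lambda^{-1}-1)V(h,f_e,f_e)+\lambda^{-1}V(h,f_o,f_o).$$
The second inequality in \eqref{mink} gives
$$V(h,f_e,f_e)=V(\hK)-2V(\hK,\hK,B)+V(\hK,B,B)\le\frac{a^2}{V(\hK)}=O(N^2).$$
Thus $\int f\,d\mu\le(1-\lambda^{-1})ND+o(N)$, and \eqref{out} yields $(7-\lambda^{-1})D\ge-o(1)$. Again $D\to0$.
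\end{proof}

\section{Discussion}

A body that is close enough to $B$ in the Hausdorff metric, and is not an ellipsoid, is now known to pack more densely than the ball in each of these cases:
\begin{itemize}
\item It is centrally symmetric \cite{Kball} or, more generally, its surface area measure is nearly even in total variation (Section 2).
This includes all bodies that are $C^2$-close to $B$.
\item It is a summand of its reflection dilated by a fixed factor less than $3/2$ (Section 3).
\item It has a ball of a fixed radius greater than $6/7$ as a summand (Section 3).
\end{itemize}

These cases do not fill a Hausdorff neighborhood of the ball. For instance, a nearly spherical polytope with no two parallel facets belongs to none of them.
Our proofs do restrict any sequence of counterexamples to Problem \ref{prb} that converges to $B$.
Its surface area measures must stay a fixed distance from their reflections. By Lemmas \ref{cmplem} and \ref{gaplem}, its Brunn--Minkowski deficit $V(\hK)/V(K)-1$ must also be comparable
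to $\alpha(K)$, whereas along a fixed Minkowski path the deficit is of second order. For such bodies the average loss and the gain from choosing the orientation have the same order,
so the outcome depends on constants.

Three questions remain:
\begin{itemize}
\item Can the exponent in Theorem \ref{allthm} be lowered to $0$? This would settle Problem \ref{prb}. Our argument steers only one contact point, since it uses only the decorrelation of pairs of points.
Steering several at once seems to require estimates for correlations of three or more.
\item Does the answer to Problem \ref{prb} remain positive for bodies of constant width, where $\hK$ is itself a ball?
\item Does Corollary \ref{loccor} hold for $\delta$ when mirror images are forbidden? A double-lattice packing of a chiral body uses both of its mirror forms.
\end{itemize}

\end{document}
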